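\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dt}{{\Delta t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\vec{b}^{\,T}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\ve}{\vec{e}}
\newcommand{\cp}[1]{\vec{c}^{\,#1}}
\newcommand{\sov}[1]{\vec{\tau}^{\,(#1)}}
\newcommand{\qa}{\tilde{q}_{\mathrm{aut}}}
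\newcommand{\ql}{\tilde{q}_{\mathrm{lin}}}
\newcommand{\qn}{\tilde{q}_{\mathrm{nl}}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\RemarkEnd}{~\hfill$\clubsuit$}

\begin{document}
\parskip.9ex

\title[Nonlinear Weak Stage Order]
{Nonlinear Weak Stage Order and Diagonally Implicit Runge-Kutta Methods Without Order Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak stage order is a condition on the Butcher tableau that prevents order reduction for linear initial boundary value problems with a time-independent operator. This paper determines the conditions that take its place when the operator is time-dependent or fully nonlinear. For parabolic systems with time-dependent Dirichlet data, in any space dimension, the maximum-norm order of a strongly stable implicit scheme of classical order $p$ is shown to be exactly $\min\{p,\qn+1\}$, where $\qn$ is defined by a nested family of invariant subspaces. The conditions are compatible with a diagonally implicit structure: for every $r$ there is an L-stable, singly diagonally implicit scheme that converges with order $r$ on all of these problems. The least number of stages of such a scheme is $r^2/2+O(r)$. For linear problems with time-dependent coefficients and a prescribed stability function, the least number of stages of a diagonally implicit scheme is found exactly.
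\end{abstract}

\maketitle

\section{Introduction}
Among implicit Runge-Kutta (RK) methods, the diagonally implicit (DIRK) schemes are the easiest to implement, since their stages are computed one after another. Their weakness is order reduction. A DIRK scheme with nonzero diagonal has stage order one, and on an initial boundary value problem (IBVP) with time-dependent boundary conditions (b.c.) it typically converges with order two, however large its classical order $p$ is.

Rosales, Seibold, Shirokoff and Zhou \cite{RSSZ} traced this loss to boundary layers (BLs) in the stages, and introduced \emph{weak stage order} (WSO) as a remedy. Their Theorem~3.5 states that a scheme with WSO $\tilde q$ approximates time-periodic solutions with order $\min\{p,\tilde q+1\}$ in the maximum norm, provided that the differential operator is linear and does not depend on time. What happens for other operators is left open there and in \cite{KSSZ}. This paper answers that question for parabolic systems
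\begin{equation}\label{eq:IBVP}
\begin{cases}
u_t=\cF(t,u):=F(t,x,u,\nabla u,\nabla^2u) & \text{in }\Omega\times(0,T],\\
u=g & \text{on }\partial\Omega\times[0,T],\\
u=u_0 & \text{on }\Omega\times\{t=0\},
\end{cases}
\end{equation}
where $\Omega\subset\R^d$ is a smooth bounded domain and $u$ takes values in $\R^m$. As in \cite{RSSZ}, only time is discretized, and the stages receive the conventional boundary values. The results are the following.
\begin{enumerate}[(i)]
\item There is an algebraic index $\qn$ of the tableau such that the order of convergence on smooth solutions of \eqref{eq:IBVP} is exactly $\min\{p,\qn+1\}$. A second index $\ql$ plays the same role for linear problems with time-dependent coefficients (Theorem~\ref{thm:main}).
\item For every $r$ there is an L-stable, stiffly accurate, singly diagonally implicit (SDIRK) scheme that converges with order $r$ on all these problems (Corollary~\ref{cor:sdirk}).
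\item A DIRK scheme with nonzero diagonal and a stability function of degree $N$ needs at least $N+\frac12(r-1)(r-2)$ stages to have order $r$ on linear problems with time-dependent coefficients. This number is attained, and at most $6r$ further stages cover the fully nonlinear case (Theorem~\ref{thm:stages}).
\end{enumerate}

\subsection{A Simple Example of the Missing Conditions}
Let $(A,\vb,\vc)$ be the tableau, $C=\operatorname{diag}(\vc)$, and $\sov2=A\vc-\frac12\cp2$. Consider on $(0,1)$ the system
\begin{equation*}
u_t=u_{xx}+t,\qquad v_t=\lambda v_{xx}+t\,u_{xx},
\end{equation*}
with $\lambda>0$ and with data taken from the solution $u=t^2/2$, $v=0$. In the first step, the stages for $u$ develop a BL of width $\sqrt{\dt}$ and amplitude $\dt^2$. As a vector in stage space, this BL lies in the span of the $A^j\sov2$. If the WSO is at least two, that span is orthogonal to $\vb$, and the BL cancels in the update for $u$.

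In the equation for $v$, however, the coefficient $t$ takes the value $c_i\dt$ at stage $i$. The BL is thus multiplied by $C$, and then passes through a second implicit solve. For a suitable $\lambda$ an error of size $\dt^3$ survives in $v$, unless $\bT A^iCA^j\sov2=0$ for all $i,j\ge0$ (see \S\ref{ssec:sharp}). WSO does not imply these relations. A nonlinear term has a similar effect, because it multiplies two BLs stage by stage.

\subsection{The Results in the Context of Earlier Work}

\subsubsection{Error analysis.}
For linear problems with a time-independent operator the theory is mature. Ostermann and Roche \cite{OR} obtained fractional orders under conditions that amount to WSO. The estimates of Alonso-Mallo and Palencia \cite{AP} for general smooth solutions use only WSO, as pointed out in \cite{BKSS2}. For time-dependent \cite{GO}, quasilinear \cite{LO} and fully nonlinear \cite{OT} parabolic operators, the known rates are tied to the classical stage order. They therefore do not grow with $p$ for DIRK schemes.

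The closest result is the theory of Roberts, Shirokoff, Biswas and Seibold \cite{RSBS}. It gives order conditions, weaker than stage order, for ODEs $y'=Jy+g(y)$ with a constant stiff matrix $J$ and a non-stiff $g$. Its conditions are orthogonality relations indexed by trees, in the manner of Albrecht \cite{Alb}, and those up to order four are put into invariant subspace form in \cite{RBSS}. Related generalizations of stage order were proposed by Cameron, Palmroth and Pich\'e \cite{CPP} and by Skvortsov \cite{Sk1,Sk2}. The conditions below are built from the same algebraic operations, but with different weights, because here the time dependence and the nonlinearity affect the stiff term itself. The new points are the convergence theorem for \eqref{eq:IBVP} and the proof that the conditions are necessary.

\subsubsection{DIRK schemes that avoid order reduction.}
DIRK schemes with high WSO have been constructed up to order five \cite{KSSZ,BKSS1}, and schemes for semilinear problems are available up to the same order \cite{RBSS}. Biswas, Ketcheson, Seibold and Shirokoff \cite{BKSS2} proved the barrier $s\ge p-1+\lfloor\tilde q/2\rfloor$ for the number of stages, which is linear in the order. Section~\ref{sec:dirk} starts from their count of the dimensions of two orthogonal invariant subspaces. It shows that time-dependent coefficients raise the barrier to a quadratic one, and it gives matching constructions for all orders. Other remedies modify the boundary values or leave the class of RK methods \cite{AC,ACP}; they are not considered here.

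The paper proceeds as follows. In \S\ref{sec:BL} we prove a stability result for \eqref{eq:IBVP} and develop a calculus for BLs. In \S\ref{sec:WSO} we define the new indices and determine the order of convergence. DIRK schemes are treated in \S\ref{sec:dirk}, and open questions are collected in \S\ref{sec:outlook}.

\section{Boundary Layers and Stability for Nonlinear IBVPs}\label{sec:BL}
This section supplies the two analytic tools for the convergence proof: a proposition that turns an approximate solution of the RK equations into an error bound, and two lemmas for constructing such approximate solutions.

\subsection{Runge-Kutta Time-Stepping and Standing Assumptions}
We assume that \eqref{eq:IBVP} has a solution $u^*$ that is $C^\infty$ on $\overline\Omega\times I$, where $I\supset[0,T]$ is an open interval, and that $F$ is $C^\infty$ near the values of its arguments along $u^*$. The linearization of $\cF(t,\cdot)$ at $u^*(t)$ is
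\begin{equation*}
\cL(t)=\sum_{i,j}a_{ij}(t,x)\,\partial_i\partial_j+\text{lower order terms},
\end{equation*}
with $m\times m$ matrices as coefficients.

Let $t_n=n\dt$, $u^0=u_0$, and $\ve=(1,\dots,1)^T\in\R^s$. One step of an $s$-stage scheme is
\begin{equation}\label{eq:RK}
\vec U=u^n\ve+\dt\,A\,\cF(t_n+\vc\dt,\vec U),\qquad
u^{n+1}=u^n+\dt\,\bT\cF(t_n+\vc\dt,\vec U),
\end{equation}
with b.c.\ $U_i=g(t_n+c_i\dt)$. Here $\cF$ acts stage by stage. Powers of vectors and the product $\circ$ are taken entrywise. The stability function and the stage order residuals are
\begin{equation*}
R(\zeta)=1+\zeta\,\bT(I-\zeta A)^{-1}\ve,\qquad \sov j=A\cp{j-1}-\tfrac1j\cp j .
\end{equation*}
The \emph{quadrature order} $\tilde p$ is the largest integer such that $\bT\cp{j-1}=1/j$ for $1\le j\le\tilde p$. It is at least the classical order $p$. With the closed wedge $W(\theta)=\{\zeta:|\arg(-\zeta)|\le\theta\}\cup\{0\}$, the assumptions are, for some $0<\theta_1<\theta_2\le\pi/2$:
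\begin{equation}\label{eq:ass}
\begin{tabular}{l@{~}l}
(a)&\begin{minipage}[t]{0.78\textwidth}
For $(x,t)\in\overline\Omega\times[0,T]$ and nonzero $\xi\in\R^d$, $\eta\in\mathbb C^m$, the number $\eta^*\big(\sum a_{ij}\xi_i\xi_j\big)\eta$ is nonzero and has argument in $[-\theta_1,\theta_1]$.
\end{minipage}\\ \\[-.7em]
(b)&\begin{minipage}[t]{0.78\textwidth}
$A$ is invertible, $\vc=A\ve$, and $\bT\ve=1$.
\end{minipage}\\ \\[-.7em]
(c)&\begin{minipage}[t]{0.78\textwidth}
On $W(\theta_2)$ the matrix $I-\zeta A$ is invertible and $|R(\zeta)|\le1$. Moreover, $|R(\infty)|<1$.
\end{minipage}
\end{tabular}
\end{equation}
Condition (a) is strong ellipticity. For a scalar parabolic equation it holds with every $\theta_1$. Condition (c) is strong $A(\theta_2)$-stability.

Fix $\theta\in(\theta_1,\theta_2)$. By the maximum principle, $|R|<1$ on $W(\theta)\setminus\{0\}$. Since $R(\zeta)=1+\zeta+O(\zeta^2)$, there is $\kappa_1>0$ with
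\begin{equation}\label{eq:Rdecay}
|R(\zeta)|\le\exp(-\kappa_1\min\{|\zeta|,1\})\qquad\text{on }W(\theta).
\end{equation}

\subsection{Estimates for the Linearized Scheme}
Throughout, $\dt$ is sufficiently small and $\eps=\sqrt\dt$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\dt$ or on times in $[0,T]$. Fix $\alpha=\frac12$, write $[\,\cdot\,]_\alpha$ for the H\"older seminorm, and set
\begin{equation*}
\|v\|_0=\|v\|_\infty+\eps^\alpha[v]_\alpha,\qquad
\|v\|_2=\sum_{|\beta|\le2}\|\partial^\beta v\|_0,\qquad
\cD=\{v\in C^{2,\alpha}(\overline\Omega):v|_{\partial\Omega}=0\}.
\end{equation*}
The norm $\|\cdot\|_0$ is submultiplicative, and $\|v\|_0\lesssim\|v\|_\infty+\eps\|\nabla v\|_\infty$.

We use the classical theory of strongly elliptic systems \cite{ADN}: the operator $\cL(t):\cD\to C^\alpha$ is Fredholm of index zero, and the local Schauder and $W^{2,p}$ estimates hold up to the boundary. In particular, $\|v\|_{C^{2,\alpha}}\lesssim\|\cL v\|_{C^\alpha}+\|v\|_\infty$ on $\cD$. Combined with the interpolation inequality $\|v\|_{C^2}\lesssim\sigma^\alpha\|v\|_{C^{2,\alpha}}+\sigma^{-2}\|v\|_\infty$, this gives
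\begin{equation}\label{eq:schauder}
\|v\|_2\lesssim\|\cL v\|_\infty+\sigma^\alpha[\cL v]_\alpha+\sigma^{-2}\|v\|_\infty
\qquad(v\in\cD,\ \ \eps\le\sigma\le\sqrt{T+1}).
\end{equation}
The next estimate is of the type due to Stewart \cite{St}. A proof for the present setting is in Appendix~\ref{app:res}.

\begin{lemma}[Resolvent estimate]\label{lem:res}
There is $\omega\ge1$ such that, for $|\lambda|\ge\omega$ and $\lambda$ not in the interior of $W(\theta)$, the operator $\lambda-\cL(t):\cD\to C^\alpha$ is bijective and
\begin{equation*}
|\lambda|\,\|v\|_\infty+|\lambda|^{1/2}\|\nabla v\|_\infty\lesssim\|(\lambda-\cL(t))v\|_\infty\qquad(v\in\cD).
\end{equation*}
\end{lemma}

For fixed $\mu\notin W(\theta)$, this lemma and \eqref{eq:schauder} with $\sigma=\eps$ show that $v=(\mu-\dt\cL)^{-1}f$ satisfies $\|v\|_0+\dt\|v\|_2\lesssim\|f\|_0$. If $\varphi$ is a rational function without poles in $W(\theta)\cup\{\infty\}$, we define $\varphi(\dt\cL(t))$ by partial fractions. This operator and its $t$-derivative are then bounded in $\|\cdot\|_0$. The entries of $(I-\zeta A)^{-1}$ vanish at infinity, so
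\begin{equation}\label{eq:stage}
\vec V=(I-\dt A\cL)^{-1}\vec f\quad\Longrightarrow\quad
\vec V\in\cD^s,\qquad \|\vec V\|_0+\dt\|\vec V\|_2\lesssim\|\vec f\,\|_0 .
\end{equation}
Let $S(t)v=(I-\dt A\cL(t))^{-1}(v\ve)$ be the linearized stage operator. Abbreviate $S_n=S(t_n)$ and $R_n=R(\dt\cL(t_n))=R(\infty)+\bT A^{-1}S_n$. The identity
\begin{equation*}
S_k-S_j=(I-\dt A\cL(t_k))^{-1}\,\dt A\,(\cL(t_k)-\cL(t_j))\,S_j
\end{equation*}
and \eqref{eq:stage} give
\begin{equation}\label{eq:compare}
\|S_kv\|_2\lesssim\|S_jv\|_2,\qquad\|(R_k-R_j)v\|_0\lesssim\dt\,|t_k-t_j|\,\|S_jv\|_2 .
\end{equation}

The following lemma adapts the usual contour integral and coefficient freezing arguments (cf.~\cite{LO,GO,OT}) to the scaled norms.

\begin{lemma}[Stability and smoothing]\label{lem:lin}
Let $P_{n,j}=R_{n-1}\cdots R_j$ for $0\le j\le n\le T/\dt$, with $P_{n,n}=I$. Let $M_{n,j}$ be the norm of $S_nP_{n,j}$ as a map from $\|\cdot\|_0$ to $\|\cdot\|_2$. Then
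\begin{equation*}
\|P_{n,j}v\|_0\lesssim\|v\|_0,\qquad M_{n,0}\lesssim\dt^{-1},\qquad\dt\sum_{j=0}^nM_{n,j}\lesssim|\log\dt| .
\end{equation*}
\end{lemma}
\begin{proof}
We first show that, for a frozen operator $\cL=\cL(t)$,
\begin{equation}\label{eq:frozen}
\|R(\dt\cL)^nv\|_0+t_{n+1}\|S(t)R(\dt\cL)^nv\|_2\lesssim\|v\|_0 .
\end{equation}
Let $\varphi$ be either $R^n$ (with $j=0$) or an entry of $\zeta^j(I-\zeta A)^{-1}\ve\,R(\zeta)^n$ with $j\in\{0,1\}$. Choose $\kappa_0\le\frac12$ so that $(I-\zeta A)^{-1}$ has no pole in $|\zeta|\le2\kappa_0$. Let $\Gamma$ be the boundary of $W(\theta)\cup\{|\lambda|\le\omega+\kappa_0/t_{n+1}\}$. By the residue theorem,
\begin{equation*}
\varphi(\dt\cL)v=\varphi(\infty)v+\frac1{2\pi i}\int_\Gamma\big(\varphi(\dt\lambda)-\varphi(\infty)\big)(\lambda-\cL)^{-1}v\,d\lambda .
\end{equation*}
In the variable $\zeta=\dt\lambda$, the circular part of $\Gamma$ has radius comparable to $1/(n+1)$. By \eqref{eq:Rdecay} there is $\vartheta<1$ such that $|\varphi(\infty)|\lesssim\vartheta^n$ and, on $\Gamma$,
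\begin{equation*}
|\varphi(\zeta)|\lesssim|\zeta|^je^{-\kappa_1n|\zeta|}\quad(|\zeta|\le1),\qquad
|\varphi(\zeta)-\varphi(\infty)|\lesssim\vartheta^n/|\zeta|\quad(|\zeta|\ge1).
\end{equation*}
For $a\in\{0,\alpha\}$, with $[\,\cdot\,]_0=\|\cdot\|_\infty$, Lemma~\ref{lem:res} gives $[(\lambda-\cL)^{-1}v]_a\lesssim|\lambda|^{a/2-1}\|v\|_\infty$. Integration along $\Gamma$ yields
\begin{equation*}
[\varphi(\dt\cL)v]_a\lesssim(n+1)^{-j}\,t_{n+1}^{-a/2}\,\|v\|_0 .
\end{equation*}
This bounds the first term in \eqref{eq:frozen}. It also bounds the right side of \eqref{eq:schauder} for the function $S(t)R(\dt\cL)^nv$ and $\sigma=\sqrt{t_{n+1}}$ by a multiple of $\|v\|_0/t_{n+1}$. This proves \eqref{eq:frozen}.

For variable coefficients we use the telescoping identity
\begin{equation*}
P_{n,j}=R_j^{\,n-j}+\sum_{k=j+1}^{n-1}P_{n,k+1}\,(R_k-R_j)R_j^{\,k-j}.
\end{equation*}
By \eqref{eq:compare} and \eqref{eq:frozen}, $\|(R_k-R_j)R_j^{\,k-j}v\|_0\lesssim\dt\|v\|_0$. The discrete Gronwall inequality, applied backward in $j$, bounds $P_{n,j}$. Applying $S_n$ to the identity gives $M_{n,j}\lesssim1/t_{n-j+1}+\dt\sum_{k>j}M_{n,k}$. Gronwall's inequality now bounds $\dt\sum_jM_{n,j}$ by a multiple of $\sum_{i\le n+1}1/i$, and the bound on $M_{n,0}$ follows.
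\end{proof}

\subsection{Propagation of the Approximation Error}
\begin{proposition}\label{prop:stab}
Let $r\ge1$ and $r'=\max\{r,2\}$. Suppose that functions $\hat u^n$ and stage vectors $\hat U^n$, the latter with the correct boundary values, satisfy both equations in \eqref{eq:RK} up to residuals that are $O(\dt^{r+1})$ in $\|\cdot\|_0$. Suppose also that
\begin{equation*}
\|\hat u^0-u_0\|_0\lesssim\dt^{r'},\qquad\|\hat U^n-u^*(t_n)\ve\,\|_2\lesssim\dt .
\end{equation*}
Then \eqref{eq:RK} has a solution on $[0,T]$, whose stages are unique in a fixed $\|\cdot\|_2$-neighborhood of $u^*$, and
\begin{equation*}
\|u^n-\hat u^n\|_0\lesssim\dt^r,\qquad\|\vec U^n-\hat U^n\|_2\lesssim\dt^{r'-1}+\dt^r|\log\dt| .
\end{equation*}
\end{proposition}
\begin{proof}
Put $v^n=u^n-\hat u^n$ and $\vec V=\vec U^n-\hat U^n\in\cD^s$. Write the difference of the values of $\cF$ at $\hat U^n+\vec V$ and at $\hat U^n$ as $\cL(t_n)\vec V+G(\vec V)$. Then $G(0)=0$. Since $F$ is smooth and $\|\cdot\|_0$ is submultiplicative,
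\begin{equation}\label{eq:G}
\|G(\vec V)-G(\vec V')\|_0\lesssim\big(\dt+\|\vec V\|_2+\|\vec V'\|_2\big)\|\vec V-\vec V'\|_2
\end{equation}
in a fixed ball. If $\dt\,\vec\eta$ denotes the stage residual, the stage equations read
\begin{equation*}
\vec V=S_nv^n+\dt\,(I-\dt A\cL(t_n))^{-1}\big(AG(\vec V)-\vec\eta\,\big).
\end{equation*}
When $\|S_nv^n\|_2$ is small, \eqref{eq:stage} and \eqref{eq:G} make the right side a contraction of a small fixed ball. The fixed point satisfies $\|\vec V\|_2\lesssim\|S_nv^n\|_2+\dt^r$. The update is $v^{n+1}=R(\infty)v^n+\bT A^{-1}\vec V+O(\dt^{r+1})$, and hence, by \eqref{eq:stage},
\begin{equation*}
v^{n+1}=R_nv^n+\dt\,\phi^n,\qquad\|\phi^n\|_0\lesssim\dt^r+(\dt+\|\vec V\|_2)\|\vec V\|_2 .
\end{equation*}
Let $\Phi=\max_{j<n}\|\phi^j\|_0$. Lemma~\ref{lem:lin} gives
\begin{equation*}
\|v^n\|_0\lesssim\dt^{r'}+\Phi,\qquad\|S_nv^n\|_2\lesssim\dt^{r'-1}+|\log\dt|\,\Phi .
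\end{equation*}
Because $2(r'-1)\ge r$, it follows that $\|\phi^n\|_0\le K\big(\dt^r+\dt|\log\dt|\,\Phi+|\log\dt|^2\Phi^2\big)$ with a fixed $K$. For small $\dt$, induction on $n$ shows that every step is solvable and that $\Phi\le2K\dt^r$.
\end{proof}

\subsection{A Calculus for Boundary Layers}
Let $\delta(x)$ be smooth on $\overline\Omega$, positive in $\Omega$, and equal to the distance from $\partial\Omega$ near the boundary. For a small $\kappa\in(0,1)$, to be fixed in the next proof, let
\begin{equation*}
\rho=\dt+e^{-\kappa\delta/\eps}.
\end{equation*}
Let $Z^I$ denote any finite product of operators, each of which is $\partial_t$ or a smooth vector field on $\overline\Omega$ tangent to $\partial\Omega$. A family $f$ of smooth functions on $\overline\Omega\times[0,T]$, indexed by $\dt$, belongs to the \emph{layer class} $\cB$ if
\begin{equation*}
|\eps^{|\beta|}\partial^\beta Z^If|\lesssim\rho\qquad\text{for each }\beta\text{ and each }Z^I .
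\end{equation*}
The class $\cB$ is closed under products, under multiplication by fixed smooth functions, and under $\eps\partial_i$. Its elements are bounded in $\|\cdot\|_0$. It contains $\dt$ times any fixed smooth function. It also contains $e^{-\delta/\eps}$, because a tangent field maps $\delta$ to a smooth multiple of $\delta$.

\begin{lemma}[Stage solves preserve the layer class]\label{lem:layer}
Let $\vec h$ be smooth and independent of $\dt$, and let $\vec f\in\cB$. Then $\vec E=\dt\,(I-\dt A\cL(t))^{-1}(\vec h+\vec f\,)$ satisfies $\partial^\beta\vec E\in\cB$ for $|\beta|\le2$.
\end{lemma}
\begin{proof}
We first show that $v=(\mu-\dt\cL)^{-1}f$ lies in $\cB$ if $f\in\cB$ and $\mu$ is a pole of $(I-\zeta A)^{-1}$. Since $\eps|\nabla\rho|+\eps^2|\nabla^2\rho|\lesssim\kappa\rho$, the function $\tilde v=v/\rho$ satisfies
\begin{equation*}
|(\mu-\dt\cL)\tilde v|\le|f|/\rho+K\kappa\,(|\tilde v|+\eps|\nabla\tilde v|).
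\end{equation*}
For small $\kappa$, Lemma~\ref{lem:res} gives $|v|\lesssim\rho$. The weight $\rho$ varies by a bounded factor on balls of radius $2\eps$. The local Schauder estimates, rescaled to such balls, therefore give $|\eps^{|\beta|}\partial^\beta v|\lesssim\rho$ for all $\beta$. Next, $Z^Iv$ vanishes on $\partial\Omega$, and
\begin{equation*}
(\mu-\dt\cL)Z^Iv=Z^If+\dt\sum_{|J|<|I|}\cL_JZ^Jv
\end{equation*}
with second order operators $\cL_J$. Induction on $|I|$ shows that $v\in\cB$. By partial fractions, $(I-\dt A\cL)^{-1}$ maps $\cB$ into $\cB$.

Now let $\vec h_0=(1-e^{-\delta/\eps})\vec h$, which vanishes on $\partial\Omega$. Then
\begin{equation*}
\vec E=\dt\,\vec h_0+\dt\,(I-\dt A\cL)^{-1}\big(\vec f+e^{-\delta/\eps}\vec h+\dt A\cL\vec h_0\big).
\end{equation*}
The expression in the last parentheses lies in $\cB$. So $\vec E$ is $\dt$ times the sum of a fixed smooth function and an element of $\cB$, which proves the claim.
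\end{proof}

A source term in $\cB$ acts at every step, but it does not accumulate, because the Dirichlet boundary absorbs it. The next lemma expresses this fact.

\begin{lemma}[Layers do not accumulate]\label{lem:absorb}
For $f\in\cB$ there is a function $w(t)$ such that
\begin{equation*}
\|w\|_0+\|\partial_tw\|_0\lesssim1,\qquad\|R(\dt\cL(t))w+f-w\|_0\lesssim\dt .
\end{equation*}
\end{lemma}
\begin{proof}
In a collar $0\le\delta\le\delta_0$, use $\delta$ and the nearest boundary point as coordinates. There $\cL=a\,\partial_\delta^2+\cL_1\partial_\delta+\cL_2$, where $\cL_1,\cL_2$ contain only tangential derivatives, and the matrix $a$ is invertible by (\ref{eq:ass}a). For $j=0,1,2$, write $h\in\cB_j$ if $h$ and all its derivatives formed from $\partial_t$, $\eps\partial_\delta$ and tangential derivatives are $O(\dt+\eps^je^{-\kappa\delta/\eps})$ in the collar. Thus $f\in\cB_0$, and elements of $\cB_2$ are $O(\dt)$.

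Let $\chi(\delta)$ be a cutoff that equals $1$ near $0$ and vanishes near $\delta_0$. For $h\in\cB_j$ with $j\le1$, define
\begin{equation*}
h_1=\int_\delta^{\delta_0}a^{-1}h\,d\delta',\qquad h_2=\int_0^\delta h_1\,d\delta',\qquad\mathcal Th=\dt^{-1}\chi h_2 .
\end{equation*}
Then $h_1\in\cB_{j+1}$, $h_2\in\cB_2$, and $(1-\chi)h\in\cB_2$. Consequently
\begin{equation*}
\dt\cL\mathcal Th+h=(1-\chi)h+a(\chi''h_2+2\chi'h_1)+\cL_1(\chi'h_2+\chi h_1)+\cL_2(\chi h_2)\in\cB_{j+1}.
\end{equation*}
Let $v=\mathcal Tf+\mathcal T(\dt\cL\mathcal Tf+f)$, extended by zero. Then $v\in\cD$ and $\dt\cL v+f\in\cB_2$. Outside the collar, $f$ and its scaled derivatives are $O(\dt)$. Hence $\|\dt\cL v+f\|_0\lesssim\dt$, and $v$, $\dt\cL v$ and their $t$-derivatives are bounded in $\|\cdot\|_0$.

By \eqref{eq:Rdecay}, the function $\varphi(\zeta)=\zeta/\big((1-\zeta)(R(\zeta)-1)\big)$ has no pole in $W(\theta)\cup\{\infty\}$. Set $w=\varphi(\dt\cL)(v-\dt\cL v)$. Then $w$ and $\partial_tw$ are bounded, and $(R(\dt\cL)-1)w=\dt\cL v$.
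\end{proof}

\section{Nonlinear Weak Stage Order}\label{sec:WSO}
We distinguish three classes of problems \eqref{eq:IBVP}. In the class \emph{aut}, $\cF=\cL u+f(x,t)$ with $\cL$ linear and independent of time. In the class \emph{lin}, $\cF=\cL(t)u+f(x,t)$. The class \emph{nl} contains all problems. Each class has its own index.

\subsection{Definition of the Three Weak Stage Orders}
WSO asks for one invariant subspace. For the larger classes we need a chain of subspaces, where $\cV_k$ is meant to contain the stage errors whose second derivatives are of size $\dt^k$.

\begin{definition}\label{def:wso}
For subspaces $\{0\}=\cV_0\subseteq\cV_1\subseteq\cV_2\subseteq\cdots\subseteq\R^s$, consider the following properties, each for all $j,k\ge0$:
\begin{enumerate}[(W1)]
\item $\sov{k+1}\in\cV_k$ and $A\cV_k\subseteq\cV_k$;
\item $\vc\circ\cV_k\subseteq\cV_{k+1}$;
\item $\cV_j\circ\cV_k\subseteq\cV_{j+k}$.
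\end{enumerate}
The \emph{nonlinear weak stage order} $\qn$ is the supremum of all $q\ge1$ for which there is a chain with (W1)--(W3) and $\vb\perp\cV_{q-1}$. The index $\ql$ is defined in the same way with (W1) and (W2), and $\qa$ with (W1) alone.
\end{definition}

The index $\qa$ is the WSO of \cite{RSSZ}. Each index can be computed by linear algebra, since there is a smallest admissible chain, which is obtained recursively in $k$.

\begin{remark}[Comparison with stage order]\label{rem:compare}
If $\sov j=0$ for $j\le q$, then
\begin{equation*}
\min\{\qa,q+1\}\le\qn\le\ql\le\qa .
\end{equation*}
For the first inequality, take $\cV_k=\{0\}$ for $k<q$, the smallest invariant subspace containing $\sov{q+1}$ for $k=q$, and $\cV_k=\R^s$ for $k>q$. In particular, WSO two always implies $\qn\ge2$.
\RemarkEnd
\end{remark}

\subsection{The Exact Order of Convergence}
\begin{theorem}\label{thm:main}
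Consider a scheme that satisfies (\ref{eq:ass}b,c). Let $\cC$ be one of the classes aut, lin, nl, and set
\begin{equation*}
r=\min\{\tilde p,\ \tilde q_{\cC}+1\}.
\end{equation*}
\begin{enumerate}[\quad(1)]
\item For every problem of class $\cC$ that satisfies (\ref{eq:ass}a), the scheme \eqref{eq:RK} has a solution for all small $\dt$, and
\begin{equation*}
\max_{t_n\le T}\|u^n-u^*(t_n)\|_\infty\le K\dt^r .
\end{equation*}
\item There is a problem of class $\cC$ on $\Omega=(0,1)$ that satisfies (\ref{eq:ass}a), and for which this maximum is at least $K'\dt^r$ for all small $\dt$, with $K'>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $q=\max\{r-1,1\}$, and take a chain for the class $\cC$ with $\vb\perp\cV_{q-1}$. We construct an approximate solution for Proposition~\ref{prop:stab}. All $O(\cdot)$ terms refer to $\|\cdot\|_0$. We suppress the argument $t+\vc\dt$ of $\cF$, and $\cL$ means $\cL(t)$.

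\emph{Step 1: defects of the exact solution.} For $\vec U^*=u^*(t+\vc\dt)$, Taylor expansion gives
\begin{equation}\label{eq:defect}
\begin{split}
\vec U^*-u^*(t)\ve-\dt A\cF(\vec U^*)&=-\sum_{k=1}^q\frac{\dt^{k+1}}{k!}\,\sov{k+1}\partial_t^{k+1}u^*(t)+O(\dt^{q+2}),\\
u^*(t+\dt)-u^*(t)-\dt\,\bT\cF(\vec U^*)&=O(\dt^{\tilde p+1}).
\end{split}
\end{equation}

\emph{Step 2: the layers in the stages.} Let $\vec E=\sum_{k=1}^q\dt^k\vec E_k$, with $\|\vec E_k\|_2\lesssim1$. Expand $F$ about time $t$ and about $u^*(t)$, and sort the terms by the explicit powers of $\dt$. This gives
\begin{equation}\label{eq:expand}
\cF(\vec U^*+\vec E)-\cF(\vec U^*)=\sum_{k=1}^q\dt^k\big(\cL\vec E_k+\vec Q_k\big)+O(\dt^{q+1}).
\end{equation}
Each of the $m$ components of $\vec Q_k$ is a finite sum of terms
\begin{equation}\label{eq:terms}
a(t,x)\;\cp\ell\circ\partial^{\beta_1}\vec E_{k_1}\circ\cdots\circ\partial^{\beta_j}\vec E_{k_j},\qquad\ell+k_1+\dots+k_j=k .
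\end{equation}
Here $a$ is smooth, $j\ge1$, $|\beta_i|\le2$, each factor stands for one of its $m$ components, and $(j,\ell)\ne(1,0)$. Thus all $k_i<k$. In the class lin only $j=1$ occurs, and in the class aut $\vec Q_k=0$. We may therefore define recursively
\begin{equation}\label{eq:Ek}
\vec E_k=\dt\,(I-\dt A\cL)^{-1}\Big(\tfrac1{k!}\,\sov{k+1}\partial_t^{k+1}u^*+A\vec Q_k\Big).
\end{equation}
By induction and Lemma~\ref{lem:layer}, $\vec Q_k\in\cB$ and $\partial^\beta\vec E_k\in\cB$ for $|\beta|\le2$. In particular $\|\vec E_k\|_2\lesssim1$.

Moreover, $\vec Q_k$ and $\vec E_k$ take values in $\cV_k$. For $\vec Q_k$ this follows inductively from \eqref{eq:terms} and those of (W2), (W3) that are assumed for $\cC$. For $\vec E_k$ it follows from (W1), since $\cV_k$ is invariant under $(I-\zeta A)^{-1}$. Hence $\bT$ annihilates the terms with $k<q$ in \eqref{eq:expand}. What remains is $\dt^qf$, where $f=\bT(\cL\vec E_q+\vec Q_q)\in\cB$.

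\emph{Step 3: the layer in the solution.} Let $w$ be given by Lemma~\ref{lem:absorb} for this $f$, and set
\begin{equation*}
\hat u(t)=u^*(t)+\dt^{q+1}w(t),\qquad\hat U(t)=\vec U^*+\vec E+\dt^{q+1}S(t)w(t).
\end{equation*}
The stages $\hat U$ have the correct boundary values. By \eqref{eq:stage}, their last term is $O(\dt^q)$ in $\|\cdot\|_2$, so $\|\hat U-u^*(t)\ve\,\|_2\lesssim\dt$. As in \eqref{eq:G}, that term changes $\cF$ by $\dt^{q+1}\cL Sw+O(\dt^{q+1})$.

We have $Sw=w\ve+\dt A\cL Sw$. Together with \eqref{eq:defect}, \eqref{eq:expand} and \eqref{eq:Ek}, this shows that the residual in the stage equations is $O(\dt^{q+2})$. Since $w+\dt\,\bT\cL Sw=R(\dt\cL)w$, the residual in the update is
\begin{equation*}
\dt^{q+1}\big(w(t+\dt)-R(\dt\cL)w(t)-f(t)\big)+O(\dt^{q+2})+O(\dt^{\tilde p+1}),
\end{equation*}
which is $O(\dt^{r+1})$ by Lemma~\ref{lem:absorb}. Finally, $\hat u-u^*=O(\dt^{q+1})$ and $q+1=\max\{r,2\}$. Proposition~\ref{prop:stab} completes the proof.
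\end{proof}

\begin{remark}[Classical order]
For a non-stiff ODE, \eqref{eq:Ek} gives $\vec E_k=O(\dt)$. Thus $f=O(\dt)$, and the local error is $O(\dt^{r+1})$. Hence $\min\{\tilde p,\qn+1\}\le p\le\tilde p$, and the order for the class nl can also be written as $\min\{p,\qn+1\}$.
\RemarkEnd
\end{remark}

\begin{remark}[Spatial derivatives]
Let the scheme be stiffly accurate and $r\ge2$. The error is then the last component of the stage error. The last component of $\vec E$ is $\bT A^{-1}\vec E=\dt^q\,\bT A^{-1}\vec E_q$, because $A^{-1}\cV_k=\cV_k$. With Proposition~\ref{prop:stab}, the error is $O(\dt^{r-1})$ in $C^2$, and by interpolation it is $O(\dt^{r-1/2})$ in $C^1$. So at most half an order is lost per derivative, as in the linear experiments of \cite{RSSZ}.
\RemarkEnd
\end{remark}

\subsection{Necessity of the Conditions}\label{ssec:sharp}
Each relation contained in Definition~\ref{def:wso} can be detected by a triangular parabolic system whose first step has an exact scaling law.

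\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose first that $\tilde p\le\tilde q_\cC$, so that $r=\tilde p$. Take the forced heat equation with solution $t^{r+1}\sin\pi x$, and let $\zeta=-\pi^2\dt$. The error is $\epsilon_n\sin\pi x$. We have $\bT(I-\zeta A)^{-1}\sov j=0$ for $j\le r$, and therefore
\begin{equation*}
\epsilon_{n+1}=R(\zeta)\epsilon_n+(r+1)\dt^{r+1}\Big(\bT\cp r-\tfrac1{r+1}+\zeta\,\bT(I-\zeta A)^{-1}\sov{r+1}\Big).
\end{equation*}
The bracket is independent of $n$ and has a nonzero limit as $\dt\to0$. Summing the geometric series shows that $\epsilon_n/\dt^r$ has a nonzero limit as $t_n\to T$.

Now suppose that $r=\tilde q_\cC+1$.

\emph{Step 1: trees.} We define trees $\tr$, with weights $|\tr|$ and subspaces $\cV_\tr$, recursively. In each case $\cV_\tr$ is the smallest $A$-invariant subspace that contains the set in the third column.
\begin{equation*}
\begin{array}{l|c|c|c}
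\text{root of }\tr&|\tr|&\text{generators}&\text{source }f_\tr\\ \hline
\text{leaf with label }k\ge1&k&\sov{k+1}&t^k\\
\text{one child }\tr'&|\tr'|+1&\vc\circ\cV_{\tr'}&t\,\partial_x^2u_{\tr'}\\
\text{two children }\tr',\tr''&|\tr'|+|\tr''|&\cV_{\tr'}\circ\cV_{\tr''}&\partial_x^2u_{\tr'}\,\partial_x^2u_{\tr''}
\end{array}
\end{equation*}
The class aut admits only the first row, and the class lin the first two. The sums $\cV_k=\sum_{|\tr|\le k}\cV_\tr$ form an admissible chain for $\cC$. By the definition of $\tilde q_\cC$, there is a tree $\tr_0$ with $|\tr_0|\le r-1$ and $\vb\not\perp\cV_{\tr_0}$.

\emph{Step 2: the test problem.} For each vertex of $\tr_0$, identified with the subtree $\tr$ rooted there, introduce an unknown $u_\tr$ and a number $\lambda_\tr>0$. Consider
\begin{equation*}
\partial_tu_\tr=\lambda_\tr\,\partial_x^2u_\tr+f_\tr\qquad\text{on }(0,1).
\end{equation*}
The data are taken from the solution that equals $t^{k+1}/(k+1)$ at a leaf with label $k$, and $0$ at all other vertices. This problem is of class $\cC$. Its linearized diffusion matrix is $\operatorname{diag}(\lambda_\tr)+O(t)$, so (\ref{eq:ass}a) holds for small $T$.

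Write the stage errors of the first step as $\dt^{|\tr|+1}\vec\Phi_\tr(X)$, with $X=x/\eps$, and let $\vec G_\tr=\vec\Phi_\tr''$. The stage equations become
\begin{equation}\label{eq:profile}
\vec\Phi_\tr-\lambda_\tr A\vec\Phi_\tr''=
\begin{cases}\sov{k+1}&\text{at a leaf},\\ A\vec Q_\tr&\text{otherwise},\end{cases}
\end{equation}
where $\vec Q_\tr=\vc\circ\vec G_{\tr'}$ or $\vec Q_\tr=\vec G_{\tr'}\circ\vec G_{\tr''}$. They hold on $(0,1/\eps)$, with zero boundary values.

By (\ref{eq:ass}b,c), $A$ has no eigenvalue in $(-\infty,0]$. So on the half line, \eqref{eq:profile} has a unique bounded solution with $\vec\Phi_\tr(0)=0$, and its $\vec G_\tr$ decay exponentially. By Lemma~\ref{lem:res} and induction over the tree, the solutions on $(0,1/\eps)$ are bounded in $C^2$. By compactness and uniqueness, they converge in $C^2_{\rm loc}[0,\infty)$ to the half line solution.

The error in $u_{\tr_0}$ after one step is $\dt^{|\tr_0|+1}(\bT A^{-1}\vec\Phi_{\tr_0}+\text{const})$, with a constant independent of $X$ and $\dt$. It thus suffices to find values $\lambda_\tr$ for which $\bT A^{-1}\vec G_{\tr_0}\not\equiv0$ on the half line.

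\emph{Step 3: the profiles span $\cV_\tr$.} For $X>0$, let $H_\tr$ be the span of the vectors $\vec G_\tr(X)$ over all choices of the $\lambda$'s in the subtree $\tr$. Multiplying all these $\lambda$'s by $\sigma^2$ replaces $\vec G_\tr(X)$ by a nonzero multiple of $\vec G_\tr(X/\sigma)$. Hence $H_\tr$ does not depend on $X$. We claim that $H_\tr\supseteq\cV_\tr$.

At a leaf, $\vec G_\tr^{(2j)}(0)=-(\lambda_\tr A)^{-j-1}\sov{k+1}$ for $j\ge0$. These vectors lie in $H_\tr$ and span $\cV_\tr$.

At any other vertex, let $\vec\beta\perp H_\tr$. Denote the Fourier sine transform by a hat. Equation \eqref{eq:profile} gives
\begin{equation*}
0=\vec\beta^{\,T}\widehat G_\tr(\xi)=-\xi^2\,\vec\beta^{\,T}(I+\lambda_\tr\xi^2A)^{-1}A\,\widehat Q_\tr(\xi)\qquad\text{for all }\xi>0,\ \lambda_\tr>0 .
\end{equation*}
The function $\vec Q_\tr$ does not depend on $\lambda_\tr$. Expanding in $\lambda_\tr$ and inverting the transform gives $\vec\beta^{\,T}A^j\vec Q_\tr(X)=0$ for all $j\ge1$. Since $A$ is invertible, this holds for $j=0$ as well. The $\lambda$'s in different children vary independently, so by induction the span of the vectors $\vec Q_\tr(X)$ contains the generators of $\cV_\tr$. Thus $\vec\beta\perp\cV_\tr$, which proves the claim.

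Finally, $A^{-1}\cV_{\tr_0}=\cV_{\tr_0}$, so $\bT A^{-1}$ does not annihilate $H_{\tr_0}$.
\end{proof}

\begin{remark}[The loss is not a start-up effect]
Start the problem of Step~2 at a small negative time that is a multiple of $\dt$. If the error at $t=0$ is $o(\dt^r)$, it adds only an $o(1)$ forcing to \eqref{eq:profile}, and the limit profiles are unchanged. Hence the errors at $t=0$ and $t=\dt$ cannot both be $o(\dt^r)$.
\RemarkEnd
\end{remark}

\section{DIRK Schemes Without Order Reduction}\label{sec:dirk}
By Theorem~\ref{thm:main}, order $r$ on a class $\cC$ is equivalent to $\tilde p\ge r$ and $\tilde q_\cC\ge r-1$. We now determine what these conditions cost when $A$ is lower triangular. Throughout, $r\ge3$, and $\Pi_\ell$ denotes the polynomials of degree at most $\ell$.

Property (W1) and induction give
\begin{equation}\label{eq:cong}
A^k\ve\equiv\cp k/k!\pmod{\cV_{k-1}},\qquad k\ge1 .
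\end{equation}
So if $\qa\ge r-1$, then $\tilde p\ge r$ holds if and only if $R(\zeta)=e^\zeta+O(\zeta^{r+1})$.

\subsection{A Quadratic Barrier}
We use the theorem of N{\o}rsett and Wolfbrandt \cite{NW}: a rational approximation of $e^\zeta$ with only real poles, and with numerator of degree $M$, has order at most $M+1$. For a DIRK scheme with $R(\zeta)=e^\zeta+O(\zeta^{r+1})$, the degree $N$ of $R$ therefore satisfies $N\ge r-1$, and $N\ge r$ if $R(\infty)=0$.

\begin{proposition}\label{prop:lower}
Consider a DIRK scheme with nonzero diagonal, $\tilde p\ge r$ and $\ql\ge r-1$, whose stability function has degree $N$. Then
\begin{equation*}
s\ge N+\tfrac12(r-1)(r-2)\ge\tfrac12r(r-1).
\end{equation*}
If $R(\infty)=0$, then $s\ge\frac12r(r-1)+1$.
\end{proposition}
\begin{proof}
Take a chain with (W1), (W2) and $\vb\perp\cV_{r-2}$. Both $A$ and $\bT$ descend to the quotient $\R^s/\cV_{r-2}$. The function $R$ can be evaluated in the cyclic subspace generated there by $\ve$, so that subspace has dimension at least $N\ge r-1$. This has two consequences. First, $s\ge N+\dim\cV_{r-2}$. Second, by \eqref{eq:cong}, the vectors $\ve,\vc,\dots,\cp{r-2}$ are linearly independent modulo $\cV_{r-2}$.

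With $C=\operatorname{diag}(\vc)$, consider the matrix
\begin{equation*}
\Lambda=CA-AC-A^2 .
\end{equation*}
It is lower triangular with diagonal entries $-a_{ii}^2$, and hence invertible. By (W1) and (W2), $\Lambda\cV_k\subseteq\cV_{k+1}$. Substituting $A\cp j=\cp{j+1}/(j+1)+\sov{j+1}$ gives
\begin{equation*}
\Lambda\cp j=(C-A)\,\sov{j+1}-\tfrac{j+2}{j+1}\,\sov{j+2}\in\cV_{j+1}.
\end{equation*}
So for $k\le r-3$, the matrix $\Lambda$ maps $\cV_k\oplus\operatorname{span}\{\ve,\dots,\cp k\}$ injectively into $\cV_{k+1}$. Thus $\dim\cV_{k+1}\ge\dim\cV_k+k+1$, and $\dim\cV_{r-2}\ge\frac12(r-1)(r-2)$.
\end{proof}

\begin{remark}[Existing schemes]
By Remark~\ref{rem:compare} and Theorem~\ref{thm:main}, the four-stage scheme of \cite{RSSZ} with $p=3$ and WSO two has order three on all problems \eqref{eq:IBVP}. This explains its behavior in the Burgers experiment of that paper. In contrast, a stiffly accurate scheme needs at least seven stages for $r=4$ and eleven for $r=5$. The six-stage scheme of \cite{KSSZ}, with $p=4$ and WSO three, therefore has order exactly three on the classes lin and nl.
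\RemarkEnd
\end{remark}

\subsection{Building a Scheme Row by Row}
We do not solve for the entries of $A$ directly. Instead we choose a triangular basis of row vectors and prescribe $A$ in that basis.

Stages are added one at a time. Stage $i$ receives an abscissa $c_i$, a \emph{level} $\ell_i\ge0$, and a row vector $y_i$ whose last nonzero entry is the $i$-th. Earlier rows are extended by zeros. We also prescribe the row $y_iA$, subject to the following rules.
\begin{enumerate}[(R1)]
\item $y_iA$ is a positive multiple of $y_i$ plus a combination of earlier rows of the same level.
\item $y_i\sov j=0$ for $1\le j\le\max\{\ell_i,1\}$.
\item $y_iC$ is a combination of rows of level at least $\ell_i-1$.
\end{enumerate}
These prescriptions define a lower triangular $A$, whose diagonal consists of the multiples in (R1), and $A\ve=\vc$ by (R2). The spaces
\begin{equation}\label{eq:Vk}
\cV_k=\{\vec v:\ y_i\vec v=0\text{ whenever }\ell_i>k\},\qquad k\ge1,
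\end{equation}
satisfy (W1) and (W2).

We say that a row $y$ \emph{represents} a linear functional $\mu$ on $\Pi_\ell$ if $y\,\psi(\vc)=\mu(\psi)$ for all $\psi\in\Pi_\ell$. For a polynomial $\psi=\sum\psi_jt^j/j!$, put $\check\psi(z)=\sum\psi_jz^j$. Under this transform, integration from $0$ becomes multiplication by $z$, and $t\psi$ becomes $z(z\check\psi)'$. Given positive parameters $\gamma_0,\gamma_1,\dots$, define the divided differences
\begin{equation*}
\mu_k(\psi)=\check\psi[\gamma_0,\dots,\gamma_k],\qquad\text{so that}\qquad
\mu_k\Big(\int_0^t\psi\Big)=\gamma_k\mu_k(\psi)+\mu_{k-1}(\psi),
\end{equation*}
with $\mu_{-1}=0$. The functionals $\mu_0,\dots,\mu_\ell$ form a basis of the dual of $\Pi_\ell$. For equal parameters they are combinations of moments against an exponential weight, which reflects the Laguerre structure known from singly implicit methods \cite{Bur}.

A \emph{string} of level $\ell\ge1$ is a group of consecutive rows $y_{(0)},y_{(1)},\dots$ such that $y_{(k)}$ represents $\mu_k$ on $\Pi_\ell$. For a string we prescribe
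\begin{equation*}
y_{(k)}A=\gamma_ky_{(k)}+y_{(k-1)},\qquad y_{(-1)}=0 .
\end{equation*}
Then (R1) holds, and (R2) follows from the recursion for $\mu_k$. Since $y_{(k)}\ve=\delta_{k0}$, we also have
\begin{equation}\label{eq:string}
y_{(k)}(I-\zeta A)^{-1}\ve=\zeta^k\prod_{i\le k}(1-\gamma_i\zeta)^{-1}.
\end{equation}
Rows of a higher level are generated by the following step.

\begin{lemma}[Adding a row]\label{lem:row}
Let the existing abscissas be distinct, let $\xi$ differ from all of them, and let $\mu$ be a functional on $\Pi_{\ell+1}$. Suppose that a row $\eta$ represents $\psi\mapsto\mu((t-\xi)\psi)$ on $\Pi_\ell$. Add a stage with abscissa $\xi$, and set
\begin{equation*}
y=\big(\eta(C-\xi)^{-1},\ \kappa\big),\qquad\kappa=\mu(1)-\eta(C-\xi)^{-1}\ve,
\end{equation*}
where $C$ and $\ve$ refer to the existing stages.
\begin{enumerate}[\quad(1)]
\item On the enlarged set of stages, $y$ represents $\mu$ on $\Pi_{\ell+1}$, and $yC=\xi y+\eta$.
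\item Let $H$ be a space of rows on the existing stages that represents every functional on $\Pi_\ell$, with $\dim H>\ell+1$. Then, for all but finitely many $\xi$, one can choose $\eta\in H$ so that $\kappa\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By construction $y(C-\xi)=\eta$ and $y\ve=\mu(1)$. Since $\Pi_{\ell+1}$ is spanned by $1$ and $(t-\xi)\Pi_\ell$, this proves (1). For (2), choose a nonzero $h\in H$ that represents $0$ on $\Pi_\ell$. The rational function $h(C-\xi)^{-1}\ve=\sum_ih_i/(c_i-\xi)$ has only finitely many zeros. For any other $\xi$, adding a multiple of $h$ to $\eta$ changes $\kappa$.
\end{proof}

\subsection{The Least Number of Stages}
Let $R$ be a real rational function of degree $N$, with $N$ positive real poles $1/\gamma_0,\dots,1/\gamma_{N-1}$ counted with multiplicity, and with $R(\zeta)=e^\zeta+O(\zeta^{r+1})$. Let $s_\cC(R,r)$ be the least number of stages of a DIRK scheme with nonzero diagonal, stability function $R$, and $\tilde q_\cC\ge r-1$. Such a scheme automatically has $\tilde p\ge r$.

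\begin{theorem}\label{thm:stages}
For every such $R$ and every $r\ge3$,
\begin{equation*}
s_{\rm lin}(R,r)=N+\tfrac12(r-1)(r-2),\qquad
s_{\rm lin}(R,r)\le s_{\rm nl}(R,r)\le s_{\rm lin}(R,r)+6r .
\end{equation*}
The upper bounds are realized by schemes with positive diagonal. If all $\gamma_k$ equal the same $\gamma<1$ and $R(\infty)=0$, the bound for $s_{\rm nl}$ is realized by a stiffly accurate SDIRK scheme with abscissas in $(0,1]$.
\end{theorem}
\begin{proof}
The lower bounds follow from Proposition~\ref{prop:lower} and $\qn\le\ql$. Both constructions end with a string of level $r-1$ that has $N$ rows and the parameters $\gamma_0,\dots,\gamma_{N-1}$. By \eqref{eq:string}, there is a combination $\bT$ of these rows for which the stability function is $R$. This $\vb$ is orthogonal to the space $\cV_{r-2}$ of \eqref{eq:Vk}.

\emph{Construction for the class lin.} Each level $\ell=1,\dots,r-2$ will be a string of exactly $\ell$ rows with equal parameters. All abscissas will be positive and distinct. Level one is the single stage $c_1=a_{11}=1$ with the row $(1)$.

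Suppose level $\ell$ has been built, with parameter $\gamma$. Its rows represent precisely those functionals on $\Pi_\ell$ that annihilate the polynomial $\pi$ defined by $\check\pi(z)=(z-\gamma)^\ell$. The transform of $(t-\xi)\pi$ is
\begin{equation*}
\check\pi(z)\,(Y(z)-\xi),\qquad Y(z)=z+\frac{\ell z^2}{z-\gamma}.
\end{equation*}
We construct a string of level $\ell+1$ with parameters $z_k=\sigma\gamma_k'$, where the $\gamma_k'>0$ are arbitrary and $\sigma>0$ is small. Each row comes from Lemma~\ref{lem:row}, with $\eta$ in the span $H$ of level $\ell$ and of the new rows already found. This ensures (R3). It remains to achieve $\kappa\ne0$.

For $y_{(0)}$, take $\xi_0=Y(z_0)$. Then $\mu_0((t-\xi_0)\pi)=0$, so $\eta$ exists in the span of level $\ell$. As $\sigma\to0$, we have $\xi_0\to0^+$ and $\eta\to0$, and hence $\kappa\to1$. So for small $\sigma$ the abscissa $\xi_0$ is new and positive, and $\kappa\ne0$.

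For $y_{(1)}$, note that $\mu_0(\pi)=\check\pi(z_0)\ne0$. Thus $H$ now represents each functional on $\Pi_\ell$ exactly once, and $\eta=\eta(\xi)$ is an affine function of $\xi$. The coefficient of $y_{(0)}$ in $\eta(\xi_0)$ is
\begin{equation*}
\frac{\mu_1((t-\xi_0)\pi)}{\mu_0(\pi)}=\frac{Y[z_0,z_1]\,\check\pi(z_1)}{\check\pi(z_0)},
\end{equation*}
by the product rule for divided differences. This is nonzero for small $\sigma$, because $Y'(0)=1$. Among the rows that span $H$, only $y_{(0)}$ involves the stage with abscissa $\xi_0$. Hence $\kappa(\xi)$ has a pole at $\xi_0$, and $\kappa(\xi)\ne0$ for all but finitely many $\xi$.

For all later rows $\dim H>\ell+1$, and Lemma~\ref{lem:row}(2) applies.

We take $\gamma_k'=1$ on the intermediate levels, and $\gamma_k'=\gamma_k$ on level $r-1$. At the end we divide $A$ and $\vc$ by the last value of $\sigma$. This preserves (W1) and (W2). It turns the rows $\sigma^ky_{(k)}$ of the last level into a string with parameters $\gamma_k$. The number of stages is $1+\dots+(r-2)+N$.

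\emph{Construction for the class nl.} Put $\gamma=\gamma_0$. Level zero consists of two stages with unit rows, with $c_1=a_{11}=a_{22}=\gamma$, $c_2\ne\gamma$, and $a_{21}=c_2-\gamma$. For $\ell=1,\dots,r-2$ we add one or two blocks of level $\ell$, always with new abscissas.
\begin{enumerate}[\quad(i)]
\item Add a string of $\ell+2$ rows with all parameters equal to $\gamma$. Its rows come from Lemma~\ref{lem:row}(2), with $H$ the span of the preceding block.
\item If $\ell\in\{2,4,8,\dots\}$, add $\ell+2$ further stages with \emph{unit} rows $y_i$. For these, prescribe $y_iA=\gamma y_i+\eta_i$, where $\eta_i$ is a combination of the rows in (i) that represents $\psi\mapsto\int_0^{c_i}\psi-\gamma\psi(c_i)$ on $\Pi_\ell$.
\end{enumerate}
Every block of level $\ell$ has $\ell+2$ rows and represents all functionals on $\Pi_\ell$, so Lemma~\ref{lem:row}(2) is always applicable. The final string of level $r-1$ is obtained from the preceding block in the same way. All rows obey (R1)--(R3).

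To verify (W3), let $1\le j\le k$. If $j+k\ge r-1$, then $\cV_{j+k}=\R^s$. Otherwise choose a power of two $\ell$ with $j<\ell\le2j$, and let $i_0$ be the first stage of block (ii) on level $\ell$. The formula in Lemma~\ref{lem:row} shows inductively that all rows $y_i$ with $i\ge i_0$ vanish on the stages before $i_0$. These rows are triangular, so their common kernel is
\begin{equation*}
\mathcal Z=\{\vec v:\ v_i=0\text{ for }i\ge i_0\}.
\end{equation*}
They all have level at least $\ell>j$, and they include every row of level greater than $\ell$. Hence $\cV_j\subseteq\mathcal Z\subseteq\cV_\ell$. Since $\mathcal Z$ is a coordinate subspace,
\begin{equation*}
\cV_j\circ\cV_k\subseteq\mathcal Z\subseteq\cV_\ell\subseteq\cV_{j+k}.
\end{equation*}
Level zero and the blocks (i) have $\frac12(r-1)(r-2)+2(r-1)$ stages in total. The blocks (ii) have at most $4(r-2)$. This proves the bound for $s_{\rm nl}$.

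\emph{The stiffly accurate variant.} Here all diagonal entries equal $\gamma$, and all abscissas can be chosen in $(0,1)$. Let the final string have only $N-1$ rows. Since $R(\infty)=0$, \eqref{eq:string} provides a combination $\eta$ of them with
\begin{equation*}
1+\zeta\,\eta(I-\zeta A)^{-1}\ve=(1-\gamma\zeta)R(\zeta).
\end{equation*}
Add a last stage of level $r-1$, with $c_s=1$ and a unit row $y_s$, and set $\bT=y_sA=\gamma y_s+\eta$. The stability function is then $y_s(I-\zeta A)^{-1}\ve=R(\zeta)$. For $j\le r$, the definition of a string gives $\eta\cp{j-1}=(j-1)!\,\eta A^{j-1}\ve$. Comparing coefficients of $\zeta^j$ above shows that this equals $1/j-\gamma$. So (R2) holds for the last row, and the rest of the argument is unchanged.
\end{proof}

\subsection{L-Stable SDIRK Schemes of Every Order}
It remains to find a suitable stability function whose degree grows only linearly with $r$. The following lemma is proved in Appendix~\ref{app:R}. Its constant has not been optimized.

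\begin{lemma}\label{lem:R}
For $r\ge1$ and $N=10^6r$ there is a real polynomial $P$ of degree less than $N$ such that $R(\zeta)=P(\zeta)/(1-\zeta/N)^N$ satisfies $R(\zeta)=e^\zeta+O(\zeta^{r+1})$, and $|R(\zeta)|\le1$ for $\operatorname{Re}\zeta\le0$.
\end{lemma}

\begin{corollary}\label{cor:sdirk}
For every $r\ge3$ there is an L-stable, stiffly accurate SDIRK scheme with abscissas in $(0,1]$ and at most $r^2/2+Kr$ stages, with $K$ an absolute constant, that converges with order $r$ in the maximum norm on every problem \eqref{eq:IBVP} satisfying (\ref{eq:ass}a) for some $\theta_1<\pi/2$.

Conversely, a DIRK scheme with (\ref{eq:ass}b,c) that converges with order $r$ on all problems of class lin satisfying (\ref{eq:ass}a) has at least $r(r-1)/2$ stages.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:stages} to the function of Lemma~\ref{lem:R}. The resulting scheme satisfies (\ref{eq:ass}b,c) with $\theta_2=\pi/2$, so Theorem~\ref{thm:main}(1) applies. The converse follows from Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:lower}.
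\end{proof}

\section{Conclusions and Outlook}\label{sec:outlook}
For parabolic systems with Dirichlet data, the order of an RK scheme is decided by whether $\vb$ annihilates the subspaces in which the stage BLs lie. Time-dependent coefficients and nonlinearities enlarge these subspaces, but high stage order is never required. Diagonally implicit schemes can reach any order $r$, and the price is $r^2/2+O(r)$ stages. Up to $O(r)$, this price is already due for linear problems with time-dependent coefficients. It is therefore the same for every intermediate class, such as quasilinear systems.

Several questions remain open.
\begin{enumerate}[(i)]
\item The number $s_{\rm nl}(R,r)$ is determined only up to $6r$. For $r=3$ it equals $s_{\rm lin}(R,r)$, by Remark~\ref{rem:compare}.
\item Theorem~\ref{thm:main}(1) covers scalar equations, but the test problems for the classes lin and nl are systems. Weaker conditions may suffice for scalar equations.
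\item We have assumed a second order operator, Dirichlet b.c., an invertible $A$, and $|R(\infty)|<1$. The linear result in \cite{RSSZ} allows more general operators and also $R(\infty)=-1$. The case of an explicit first stage is of particular interest, since the matrix $\Lambda$ in Proposition~\ref{prop:lower} is then singular.
\item The schemes of \S\ref{sec:dirk} settle existence and the number of stages. Their error constants have not been controlled, and no numerical experiments are reported. The construction has many free parameters, which could be used to look for practical schemes.
\end{enumerate}

\appendix

\section{Proof of the Resolvent Estimate}\label{app:res}
Suppose that the estimate in Lemma~\ref{lem:res} fails for every $\omega$ and every constant. Then there are times $t_k$, admissible $\lambda_k\to\infty$, and $v_k\in\cD$ such that
\begin{equation*}
\|v_k\|_\infty+|\lambda_k|^{-1/2}\|\nabla v_k\|_\infty=1,\qquad\|(\lambda_k-\cL(t_k))v_k\|_\infty=o(|\lambda_k|).
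\end{equation*}
Choose $x_k$ where $|v_k|+|\lambda_k|^{-1/2}|\nabla v_k|\ge\frac12$, and rescale by $x=x_k+|\lambda_k|^{-1/2}X$. Flatten the boundary if it stays at a bounded distance in $X$. By the local $W^{2,p}$ estimates with $p>d$, a subsequence converges in $C^1_{\rm loc}$ up to the boundary.

The limit $v$ is nonzero, and $v$ and $\nabla v$ are bounded. It solves a constant coefficient system $\lambda v=\sum a_{ij}\partial_i\partial_jv$, either on $\R^d$ or on a half space with zero boundary values. Here $|\lambda|=1$ and $|\arg\lambda|\le\pi-\theta$. For $z\in H^1_0$, let
\begin{equation*}
B(z)=\lambda\|z\|_{L^2}^2+\sum_{i,j}\int(\partial_iz)^*a_{ij}\,\partial_jz .
\end{equation*}
By Plancherel's theorem and (\ref{eq:ass}a), the second term has argument in $[-\theta_1,\theta_1]$ and modulus at least a positive multiple of $\|\nabla z\|_{L^2}^2$. Since $(\pi-\theta)+\theta_1<\pi$, we obtain $\|z\|_{H^1}^2\lesssim|B(z)|$.

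For $z=e^{-\sigma\sqrt{1+|X|^2}}\,v$ with $0<\sigma<1$, the equation gives $|B(z)|\lesssim\sigma\|z\|_{H^1}^2$. For small $\sigma$ this forces $v=0$, a contradiction. The estimate implies that $\lambda-\cL(t)$ is injective, and it is then bijective because its index is zero. \qed

\section{Proof of Lemma~\ref{lem:R}}\label{app:R}
Define the entire function
\begin{equation*}
H(\zeta)=(1-\zeta/N)^Ne^{\zeta+\zeta^2/(2N)},\qquad\text{with}\qquad\log H(\zeta)=-\sum_{k\ge3}\frac{\zeta^k}{kN^{k-1}}\quad(|\zeta|<N).
\end{equation*}
Let $H_*$ be the sum of its Taylor terms $h_k\zeta^k$ with $k<2r$. Let $\Sigma(x)=\sum_{k<r}x^k/k!$, and set
\begin{equation*}
P(\zeta)=H_*(\zeta)\,\Sigma\big(-\zeta^2/(2N)\big).
\end{equation*}
Then $\deg P<4r<N$ and $R(\zeta)=e^\zeta+O(\zeta^{2r})$. The only pole of $R$ is positive. By the maximum principle, it suffices to show that $|R(iy)|\le1$ for real $y$. With $x=y^2/(2N)$, this means
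\begin{equation}\label{eq:Astab}
|H_*(iy)|\,\Sigma(x)\le(1+2x/N)^{N/2}=|H(iy)|\,e^x .
\end{equation}
Put $x_0=5r$ and $y_0=\sqrt{2Nx_0}$. On the disk $|\zeta|\le ey_0$, whose radius is less than $N/2$, we have $|\log H|\le\frac23(ey_0)^3/N^2\le r/2$. Cauchy's estimate gives $|h_k|y_0^k\le e^{r/2-k}$.

\emph{Case $x\le x_0$.} Here $|H(iy)|\ge e^{-r/2}$, and therefore
\begin{equation*}
\frac{|H(iy)-H_*(iy)|}{|H(iy)|}\le2e^{-r}\Big(\frac x{x_0}\Big)^r\le\frac1r\Big(\frac x{x_0}\Big)^r .
\end{equation*}
Both $\Sigma(x)$ and $x^r/\Sigma(x)$ are nondecreasing, and $\Sigma(r)\le r\cdot r^r/r!$. Hence
\begin{equation*}
\frac{e^x-\Sigma(x)}{\Sigma(x)}\ge\frac{x^r}{r!\,\Sigma(x)}\ge\frac1r\min\Big\{1,\frac xr\Big\}^r\ge\frac1r\Big(\frac x{x_0}\Big)^r .
\end{equation*}
The last two displays give \eqref{eq:Astab}.

\emph{Case $x\ge x_0$.} Now $|H_*(iy)|\le2e^{r/2}(x/x_0)^r$, and $\Sigma(x)\le(x/r)^re^r=(5e)^r(x/x_0)^r$. So the left side of \eqref{eq:Astab} is at most $2(5e^{3/2})^r(x/x_0)^{2r}$. The right side is at least $e^{9r/2}$ at $x=x_0$. The derivative of its logarithm with respect to $\log x$ is $x/(1+2x/N)\ge2r$, so it is at least $e^{9r/2}(x/x_0)^{2r}$. Since $10\,e^{3/2}<e^{9/2}$, \eqref{eq:Astab} follows. \qed

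\end{document}
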